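\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\renewcommand{\Im}{\mathrm{Im}\,}
\def\e{\varepsilon}

\begin{document}

\title[Sharp Upper Bounds in Quantum Dynamics]{Sharp Upper Bounds in Quantum Dynamics for Multi-Frequency Potentials with Positive Lyapunov Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider one-dimensional Schr\"odinger operators whose potential samples a trigonometric polynomial along a Diophantine translation of a torus of any dimension. If the Lyapunov exponent is bounded away from zero, we prove that the $p$-th moment of the position operator is $O((\log t)^{p+\e})$ for every $\e>0$, uniformly in the phase and without time averaging. The coupling need not be large. We also show that the power $p$ is best possible for every one of these operators.

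The proof rests on a Harnack inequality for transfer matrices at complex phases. It implies that the resonant phases contain no non-degenerate algebraic arcs, so that resonances can be counted by the determinant method.

For analytic sampling functions and arbitrary frequency vectors, we give an explicit bound in terms of small divisors. In particular, all transport exponents vanish if the small divisors decay subexponentially.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle on $\Z$ that starts at the origin and has Hamiltonian $H$ is, at time $t$, in the state $e^{-itH}\delta_0$. If $H$ is a Schr\"odinger operator with a quasi-periodic potential and positive Lyapunov exponent, one expects the particle to move very little. Localization may nevertheless fail for exceptional frequencies and phases. A bound on the moments of the position operator that holds for all phases must therefore allow some growth, and the problem is to find out how much.

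Damanik and Tcheremchantsev \cite{DT} showed that the whole wavepacket is controlled by lower bounds on transfer matrices. They deduced that, for trigonometric polynomials with one frequency, a uniformly positive Lyapunov exponent forces the lower transport exponents to vanish. The upper ones vanish too under a weak Brjuno condition \cite[Theorems~4--6]{DT}. The time average was removed from their criterion in \cite{DT2}. Rough sampling functions were treated by Jitomirskaya and Mavi \cite{JM}, and several frequencies by Han and Jitomirskaya \cite{HJ}.

For Diophantine frequencies the moments are now known to grow at most like a power of $\log t$; see Jitomirskaya and Powell \cite{JP}, Liu \cite{Liu}, and Shamis and Sodin \cite{SS}. Some Liouville frequencies are covered by \cite{BJL}. With one Diophantine frequency, the $p$-th moment is $O((\log t)^{p+\e})$, and Liu and Wang \cite{LW} have shown that the power $p$ is attained for a class of even potentials. With $d\ge2$ frequencies, the smallest power we know of is $pd+\e$. It was obtained by Liu, Powell, Tang, Wang, Zhang, and Zhou \cite{LPT} for analytic potentials, almost every frequency, and large coupling.

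The factor $d$ comes from the way resonances are counted. One encloses the resonant phases in a semi-algebraic set of small measure and counts the visits of an orbit of length $N$ to that set. If $d\ge2$, such a set may be a thin neighborhood of a hyperplane, and it can then contain a positive power of $N$ points of the orbit. To reach the power $p$ in this way, one needs information on the shape of the resonant set.

In this paper we obtain such information for trigonometric polynomials from the positivity of the Lyapunov exponent alone. We conclude that the correct power is $p$ for every $d$ and every Diophantine frequency vector. The idea is that a resonance which persists along a short algebraic arc must persist, in a weakened form, along the complex curve containing the arc. That curve reaches phases with large imaginary part, where the potential is large and resonances are rare. So there are no such arcs, and a set without algebraic arcs contains few lattice points.

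Several tools are borrowed. Complex phases go back to Herman \cite{H} and Sorets and Spencer \cite{SoS}, and the Lyapunov exponent as a function of their imaginary part is central in Avila's work \cite{Av}. The preliminary estimates in Section~4 are variants of those of Bourgain and Goldstein \cite{BG} and Goldstein and Schlag \cite{GS}. We express the avalanche principle of \cite{GS} through hyperbolic geometry, as in \cite{OR}. The counting follows Bombieri and Pila \cite{BP} and Pila and Wilkie \cite{PW}; see Habegger \cite{Hab} for points near a set. The main new ingredients are Propositions~\ref{harnack} and~\ref{arcs}.

\section{Description of the Results and Overview}

Let $\T^d=\R^d/\Z^d$ and let $f:\T^d\to\R$ be continuous. We study the operators
$$
[H_\omega\psi](n)=\psi(n+1)+\psi(n-1)+f(\omega+n\theta)\psi(n),\qquad \omega\in\T^d,
$$
on $\ell^2(\Z)$. We always assume that $1,\theta_1,\dots,\theta_d$ are rationally independent. Writing $\|x\|=\mathrm{dist}(x,\Z)$ for $x\in\R$, we call $\theta$ \textit{Diophantine} if there are $c,\tau>0$ with
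\begin{equation}\label{dc}
\|k\cdot\theta\|\ge c|k|^{-\tau}\quad\text{for all }k\in\Z^d\setminus\{0\}.
\end{equation}

The moments and the outside probabilities are
$$
\langle|X|^p\rangle_\omega(t)=\sum_n|n|^p\,|\langle e^{-itH_\omega}\delta_0,\delta_n\rangle|^2,\qquad
P_\omega(N,t)=\sum_{|n|\ge N}|\langle e^{-itH_\omega}\delta_0,\delta_n\rangle|^2 .
$$
The transport exponents $\beta^+(p)$ and $\beta^-(p)$ are the upper and lower limits of $\log\langle|X|^p\rangle_\omega(t)/(p\log t)$ as $t\to\infty$. With
$$
T(j)=\begin{pmatrix}z-f(\omega+j\theta)&-1\\1&0\end{pmatrix},
$$
the transfer matrices are defined by $\Phi(0,z,\omega)=\mathrm{Id}$ and $\Phi(n,z,\omega)=T(n)\Phi(n-1,z,\omega)$ for $n\in\Z$. The Lyapunov exponent is
$$
\gamma(z)=\inf_{n\ge1}\frac1n\int_{\T^d}\log\|\Phi(n,z,\omega)\|\,d\omega .
$$
As in \cite{DT}, our hypothesis is
\begin{equation}\label{pos}
\gamma(E)\ge\Gamma>0\quad\text{for every }E\in\R .
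\end{equation}

\begin{theorem}\label{main}
Let $f$ be a real trigonometric polynomial on $\T^d$, let $\theta$ be Diophantine, and assume \eqref{pos}. For every $\e\in(0,1)$ there is $C_\e$ such that
\begin{equation}\label{tail}
P_\omega(N,t)\le C_\e\,t^4\exp(-N^{1-\e})
\end{equation}
for all $\omega\in\T^d$, $N\ge1$, and $t\ge2$. In particular, for every $p>0$,
\begin{equation}\label{mom}
\sup_\omega\,\langle|X|^p\rangle_\omega(t)\le C_{p,\e}(\log t)^{p+\e}.
\end{equation}
\end{theorem}

This follows from an estimate at fixed energy that has no exceptional phases.

\begin{theorem}\label{growth}
Let $f$ be a real trigonometric polynomial on $\T^d$, let $\theta$ be Diophantine, and let $K,\Gamma,\e>0$. There is $N_0$ such that
$$
\max_{0\le\pm n\le N}\|\Phi(n,E,\omega)\|\ge\exp(N^{1-\e})
$$
for both signs, all $N\ge N_0$, all $\omega\in\T^d$, and all $E\in[-K,K]$ with $\gamma(E)\ge\Gamma$.
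\end{theorem}

The power in \eqref{mom} can never be lowered below $p$. In contrast to \cite{LW}, the next result needs no symmetry and no information on eigenfunctions, at the price of a factor $(\log\log t)^2$.

\begin{theorem}\label{lower}
For every real $f\in C^1(\T^d)$ and every $p>0$,
$$
\limsup_{t\to\infty}\frac{(\log\log t)^2}{(\log t)^p}\,\sup_\omega\,\langle|X|^p\rangle_\omega(t)=\infty .
$$
\end{theorem}

Herman's argument \cite{H} gives $\gamma(E)\ge\log|\hat f(k)|$ whenever $f$ is a non-constant real trigonometric polynomial and $k$ is a vertex of the convex hull of the support of $\hat f$. Thus Theorems~\ref{main} and~\ref{lower} yield the following.

\begin{theorem}\label{exact}
Under the assumptions of Theorem~\ref{main},
$$
\limsup_{t\to\infty}\frac{\log\sup_\omega\langle|X|^p\rangle_\omega(t)}{\log\log t}=p\quad\text{for every }p>0 .
$$
For all Diophantine $\theta$, this applies to $f=\lambda g$ if $g$ is a non-constant real trigonometric polynomial and $\lambda>\lambda_0(g)$. For $g(\omega)=\cos2\pi\omega_1+\dots+\cos2\pi\omega_d$ one may take $\lambda_0=2$.
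\end{theorem}

Our last result covers all frequency vectors and all analytic sampling functions. Put
$$
\Psi(\ell)=\max_{0<|k|\le\ell}\|k\cdot\theta\|^{-1}.
$$

\begin{theorem}\label{allfreq}
Let $f$ be real analytic on $\T^d$ and assume \eqref{pos}. For every $p>0$ there is $C$ such that
$$
\sup_\omega\,\langle|X|^p\rangle_\omega(t)\le C\,\Psi(C\log t)^p\quad\text{for }t\ge2 .
$$
Hence, for all $\omega$ and $p$, we have $\beta^-(p)=0$ if $\liminf_{\ell\to\infty}\ell^{-1}\log\Psi(\ell)=0$, and $\beta^+(p)=0$ if $\lim_{\ell\to\infty}\ell^{-1}\log\Psi(\ell)=0$.
\end{theorem}

\noindent\textit{Remarks.} (a) The upper bounds on moments pass to the time averages used in \cite{DT}, since times beyond $T^2$ are negligible by the ballistic bound.\\[1mm]
(b) Let $d=1$, and let $q_k$ be the continued fraction denominators of $\theta$. Then $\Psi(\ell)$ is comparable to $q_{k+1}$ for $q_k\le\ell<q_{k+1}$. So the first condition in Theorem~\ref{allfreq} always holds, and the second is the weak Brjuno condition $q_k^{-1}\log q_{k+1}\to0$. This recovers \cite[Theorem~5]{DT}.\\[1mm]
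(c) Under \eqref{dc}, Theorem~\ref{allfreq} gives the bound $C(\log t)^{p\tau}$.

\medskip

In Section~3 we reduce Theorem~\ref{main} to Theorem~\ref{growth} and prove Theorem~\ref{allfreq}. Section~4 contains the Harnack inequality, and Section~5 applies it to algebraic arcs. In Section~6 we count resonances and prove Theorem~\ref{growth}. Theorem~\ref{lower} is proved in Section~7, and Section~8 describes what remains open.

\section{From Transfer Matrices to the Tail of the Wavepacket}

Let $K=\|f\|_\infty+4$. By \cite[Theorem~1]{DT2}, we have for $t\ge1$
\begin{equation}\label{dtbound}
P_\omega(N,t)\le Ce^{-cN}+Ct^4\sum_\pm\int_{-K}^K\Big(\max_{0\le\pm n<N}\|\Phi(n,E+\tfrac it,\omega)\|^2\Big)^{-1}dE,
\end{equation}
with constants depending only on $K$. It is enough to work at real energies.

\begin{lemma}\label{real}
If $\max_{0\le\pm n<N}\|\Phi(n,E,\omega)\|\ge G$ for both signs and all $E\in[-K,K]$, then $P_\omega(N,t)\le Ce^{-cN}+Ct^4G^{-2}$ for $t\ge1$.
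\end{lemma}

\begin{proof}
Each entry of $\Phi(n,z,\omega)$ is a constant or, up to sign, the characteristic polynomial of a real symmetric matrix. Its modulus at $E+i/t$ is therefore at least its modulus at $E$. Now use \eqref{dtbound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.]
Theorem~\ref{growth} and Lemma~\ref{real} give \eqref{tail}. Thus $P_\omega(N,t)\le C_\e\exp(-N^{1-\e}/2)$ for $N\ge(8\log t)^{1/(1-\e)}$, and the $p$-th moment is $O((\log t)^{p/(1-\e)})$. Since $\e$ is arbitrary, \eqref{mom} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allfreq}.]
We average with a weight of the kind used by Ingham \cite{I}. Fix $E\in[-K,K]$ and a large integer $\ell$. Let $F(\omega)$ be the sum of the squares of the entries of $\Phi(\ell,E,\omega)$. It is bounded by $e^{C\ell}$ on a fixed complex neighborhood of $\T^d$, so $\sum_{|k|>C_1\ell}|\hat F(k)|\le1$ for a suitable integer $C_1$. Jensen's inequality gives $\hat F(0)\ge e^{2\Gamma\ell}$.

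The function
$$
W(x)=\frac{\sin^2\pi x}{\pi^2x^2(1-x^2)}
$$
is bounded, is non-positive outside $[-1,1]$, and has integral $1$. Its Fourier transform vanishes outside $(-1,1)$. Let $M=\Psi(C_1\ell)$, so that $M\ge\ell$ by Dirichlet's theorem. By Poisson summation, $\sum_jW(j/M)e^{2\pi ijk\cdot\theta}$ equals $M$ for $k=0$ and vanishes for $0<|k|\le C_1\ell$. Hence, for every $\omega$,
$$
CM\max_{|j|\le M}F(\omega+j\theta)\ge\sum_jW(j/M)F(\omega+j\theta)\ge Me^{2\Gamma\ell}-CM .
$$
We apply this at the phases $\omega\pm\lceil2M\rceil\theta$ and use
$$
\|\Phi(\ell,E,\omega+j\theta)\|\le\|\Phi(j+\ell,E,\omega)\|\,\|\Phi(j,E,\omega)\| .
$$
It follows that Lemma~\ref{real} applies with $N=\lceil5M\rceil$ and $G=ce^{\Gamma\ell/2}$. Choosing $\ell=\lceil C_p\log t\rceil$, we get $P_\omega(N,t)\le Ct^{-p}$. The sites with $|n|\ge Ct$ contribute $O(1)$ to the moment, as one sees from the power series of $e^{-itH_\omega}$. So the moment is at most $N^p+C$.
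\end{proof}

\section{Transfer Matrices at Complex Phases}

We begin the proof of Theorem~\ref{growth}. It is trivial for constant $f$. Otherwise, let $\mathcal S$ be the support of $\hat f$, and let $k_1,\dots,k_{d'}$ be a basis of the group it generates. Then $f$ is a trigonometric polynomial in $(k_i\cdot\omega)_{i\le d'}$, and $(k_i\cdot\theta)_{i\le d'}$ is Diophantine. So we may assume that $\mathcal S$ spans $\R^d$.

Fix $E\in[-K,K]$ with $\gamma(E)\ge\Gamma$. In this section the positive constants $c,C$, and the meaning of ``large'', depend only on $f,\theta,K,\Gamma$. For $y=\omega+iw\in\C^d$, put
$$
u_m(y)=\frac1m\log\|\Phi(m,E,y)\|,\qquad L_m(w)=\int_{\T^d}u_m(\omega+iw)\,d\omega,
$$
and $L(w)=\inf_mL_m(w)=\lim_mL_m(w)$. We also write $L(y)$, or just $L$, for $L(\Im y)$. Let $\Theta(w)=\max_{k\in\mathcal S}2\pi k\cdot w$. This is comparable to $|w|$, because $\mathcal S=-\mathcal S$ spans $\R^d$.

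Since $u_m$ is plurisubharmonic and $u_m(\bar y)=u_m(y)$, the functions $L_m$ and $L$ are convex and even. Thus $L\ge\Gamma$. Clearly $0\le u_m\le\Theta(w)+C$. If the maximum defining $\Theta(w)$ is attained at a single $k$, the convex function $t\mapsto L_m(tw)-t\Theta(w)$ tends to $\log|\hat f(k)|$ as $t\to\infty$, and so it is non-increasing. This gives $L\ge\Theta-C$. Consequently,
\begin{equation}\label{size}
c(1+|w|)\le L(w)\le\Theta(w)+C,\qquad 0\le u_m\le CL .
\end{equation}
Being convex and of linear growth, $L$ is Lipschitz with constant $C$.

\begin{lemma}\label{equi}
For all $y\in\C^d$ and all integers $m,q,M\ge1$,
$$
\Big|\frac1M\sum_{j=0}^{M-1}u_m(y+jq\theta)-L_m(w)\Big|\le CL\,(mq)^CM^{-c}.
$$
\end{lemma}

\begin{proof}
For $A\in\mathrm{SL}(2,\C)$ we have $\mathrm{Tr}\,A^*A=\|A\|^2+\|A\|^{-2}$. So for $t>0$, the set $\{\omega:u_m(\omega+iw)>t\}$ has the form $\{F>0\}$, where $F$ is a real trigonometric polynomial of degree at most $Cm$. We may assume $F\not\equiv0$.

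Take a grid of mesh $h$ on $\T^d$ with no vertex in $Z=\{F=0\}$. If a cube meets $Z$, consider a face of least dimension that does. This face contains a whole component of the intersection of $Z$ with the coordinate subtorus through the face. There are at most $Ch^{1-d}$ such subtori, each giving at most $Cm^C$ components. Hence at most $Cm^Ch^{1-d}$ cubes meet $Z$.

By \eqref{dc} and the Erd\H os--Tur\'an--Koksma inequality, the points $\omega+jq\theta$, $0\le j<M$, have discrepancy at most $Cq^\tau M^{-c}$. The fraction of them in $\{F>0\}$ thus differs from the measure of this set by at most $Cm^Ch+Ch^{-d}q^\tau M^{-c}$. Take for $h$ a small negative power of $M$, and integrate over $0<t<CL$.
\end{proof}

For an integer interval $J=(a,b]$, let $\Phi_J(y)=\Phi(b-a,E,y+a\theta)$. For fixed $y$, put $\varrho(a,b)=\varrho(b,a)=\log\|\Phi_J(y)\|$. This is half the distance between $\Phi(a,E,y)^{-1}o$ and $\Phi(b,E,y)^{-1}o$ in the hyperbolic space $\mathrm{SL}(2,\C)/\mathrm{SU}(2)$ with base point $o$. Hence the Gromov products $(a|a')_b=\frac12(\varrho(a,b)+\varrho(b,a')-\varrho(a,a'))\ge0$ satisfy
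\begin{equation}\label{hyp}
(a|a')_b\ge\min\{(a|a'')_b,(a''|a')_b\}-C_0,\qquad (a|a')_b+(b|a')_a=\varrho(a,b),
\end{equation}
with an absolute constant $C_0$. Let $g_m(b)=(b-m|b+m)_b$. Two applications of \eqref{hyp} show that $g_m(b)+2C_0$ is at least the minimum of $g_{2m}(b)$ and the two numbers $(b\pm m|b\pm2m)_b=\varrho(b,b\pm m)-g_m(b\pm m)$. Therefore,
\begin{equation}\label{ap}
\begin{gathered}
\text{if}\quad g_m(b)+g_m(b\pm m)+2C_0<\varrho(b,b\pm m)\quad\text{for both signs,}\\
\text{then}\quad g_{2m}(b)\le g_m(b)+2C_0 .
\end{gathered}
\end{equation}

The next estimate is familiar for real phases. We need it uniformly in $w$.

\begin{lemma}\label{upper}
For all $y\in\C^d$ and $m\ge1$, we have $u_m(y)\le(1+Cm^{-c})L(y)$.
\end{lemma}

\begin{proof}
Fix $w$. A $1$-periodic subharmonic function that is bounded by $1$ on $|\Im z|<1$ has Fourier coefficients $O(1/|k|)$ on the real line \cite[Chapter~4]{B}. Applying this in each variable, we get $\|u_m(\cdot+h)-u_m\|_2\le CL|h|^{1/2}$ for $h\in\R^d$, where the norm is that of $L^2(\T^d+iw)$. Moreover, $|u_m(\cdot+j\theta)-u_m|\le CLj/m$, and the points $j\theta$, $0\le j\le\sqrt m$, are $Cm^{-c}$-dense. So $\|u_m(\cdot+h)-u_m\|_2\le CLm^{-c}$ for every $h$. Averaging over $h$ gives
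\begin{equation}\label{ldt}
\|u_m-L_m\|_2\le CLm^{-c}.
\end{equation}

Let $\eta_m=L_m-L_{2m}\ge0$, which is the mean of $g_m(b)/m$. Suppose $m$ is large and $\eta_m\le L/4$. By \eqref{ldt}, outside a set of $\omega$ of measure $Cm^{-c}$, we have $g_m(0),g_m(\pm m)\le mL/3$ and $\varrho(0,\pm m)\ge0.9\,mL$. Integrating \eqref{ap}, we obtain
$$
\eta_{2m}\le\tfrac12\eta_m+CLm^{-c},
$$
and in particular $\eta_{2m}\le L/4$. Since $\sum_i\eta_{2^i}\le L_1\le CL$, this recursion starts at a power of $2$ that is bounded by a constant. It follows that $\eta_m\le CLm^{-c}$, and hence $L_m-L\le CLm^{-c}$, whenever $m$ is a power of $2$.

For general $m$, cut $(0,m]$ into blocks of length $m'$ and a shorter remainder. Here $m'$ is a power of $2$ comparable to a small power of $m$. Subadditivity and Lemma~\ref{equi} give $u_m\le L_{m'}+CLm^{-c}$, which proves the lemma.
\end{proof}

Define the \textit{deficiency} of an interval $J$ by
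$$
D_J(y)=|J|-\frac{\log\|\Phi_J(y)\|}{L(y)},
$$
and let $D_J^+$ be its positive part. We say that $J$ is \textit{resonant} at $y$ if $D_J(y)>|J|/10$. The deficiency is superadditive under partitions of $J$, and
\begin{gather}
-C|J|^{1-c}\le D_J\le|J|,\label{dlow}\\
D_{(b-m,b+m]}=D_{(b-m,b]}+D_{(b,b+m]}+2g_m(b)/L .\label{split}
\end{gather}

From now on, $n$ is a large power of $2$ and $I=(0,n]$. Let $m_0$ be a power of $2$ comparable to a sufficiently small power of $n$. Let $\mathcal F$ be the family of intervals $(b-m,b+m]\subseteq I$, where $m\ge m_0$ is a power of $2$ and $b\in m\Z$. The next lemma says that the deficiency of $I$ is accounted for by its resonant subintervals.

\begin{lemma}\label{tree}
There is $\sigma\in(0,1)$ such that $\Delta(y)=n^{-1}D_I(y)+n^{-\sigma}$ obeys, for all $y\in\C^d$,
\begin{gather}
\tfrac12n^{-\sigma}\le\Delta\le2n^{-\sigma}+\frac2n\sum_{J\in\mathcal F\text{ resonant}}|J|,\label{t1}\\
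\frac1n\sum_{J\in\mathcal F}D_J^+\le C(\log n)\,\Delta .\label{t2}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality in \eqref{t1} follows from \eqref{dlow}. The members of $\mathcal F$ of a given length form two families of disjoint intervals. Complete either family to a partition of $I$ into intervals of length at least $m_0$. Superadditivity and \eqref{dlow} bound the sum of $D_J^+$ over this family by $D_I+Cnm_0^{-c}$. This proves \eqref{t2} for small $\sigma$.

Suppose that $J=(b-2m,b+2m]$ is not resonant, where $m\ge m_0$. Every subinterval with endpoints in $b+m\Z$ then has deficiency at most $0.41m$. Hence $g_m(b),g_m(b\pm m)\le0.21\,mL$ and $\varrho(b,b\pm m)\ge0.59\,mL$, so \eqref{ap} applies. If $J$ is resonant, we use $g_{2m}(b)\le\varrho(b,b+2m)\le|J|L$ instead. In both cases,
\begin{equation}\label{step}
g_{2m}(b)\le g_m(b)+2C_0+|J|L\,\mathbf 1_{\{J\text{ resonant}\}} .
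\end{equation}

Bisect $I$ repeatedly, down to intervals of length $m_0$, and use \eqref{split} at each step. Each $b\in m_0\Z\cap(0,n)$ occurs once as a midpoint. It contributes $2g_m(b)/L$, where $m$ is the largest power of $2$ dividing $b$. Reduce this term to $2g_{m_0}(b)/L$ by \eqref{step}, and express the latter by \eqref{split}. Together with \eqref{dlow}, this gives
$$
D_I\le\sum_bD_{(b-m_0,b+m_0]}+Cnm_0^{-c}+\frac{Cn\log n}{m_0}+2\sum_{J\in\mathcal F\text{ resonant}}|J| .
$$
By Lemma~\ref{equi} and $L_{2m_0}\ge L$, the first sum is at most $Cm_0^Cn^{1-c}$. The choice of $m_0$ now yields \eqref{t1}.
\end{proof}

Write $B(z,r)$ for an open disk and $\langle v\rangle_Q$ for the mean of $v$ over a square $Q$. We use the following standard consequence of the Riesz decomposition.

\medskip
\noindent(R) \textit{Let $v\ge0$ be superharmonic on $B(0,20)$, with $\inf_{B(0,10)}v\le\eta$. On every square $Q\subset B(0,10)$ of side at least $1/2$, the mean and the BMO norm of $v$ are at most $C\eta$.}
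\medskip

\noindent Indeed, the Riesz mass of $v$ in $B(0,15)$ is $O(\eta)$. On $B(0,10)$, the function $v$ differs from the logarithmic potential of that mass by $O(\eta)$. Put
$$
\kappa=(\log\log n)^{-2}.
$$

\begin{prop}\label{harnack}
Let $y:B(0,20)\to\C^d$ be holomorphic, with $|y(z)-y(0)|\le\kappa L(y(0))$. Let $Q,Q'\subset B(0,10)$ be squares of side at least $1/2$. For large $n$,
$$
\langle\Delta\circ y\rangle_Q\le(\log n)^2\,\langle\Delta\circ y\rangle_{Q'} .
$$
\end{prop}

\noindent\textit{Remark.} Subharmonicity alone gives such a bound with an additive error $O(\kappa)$, because $L\circ y$ need not be harmonic. The absence of this error is what will allow us to iterate.

\begin{proof}
We omit $y$ from the notation. Let $L^*$ be the supremum of $L$ over the disk. Since $L$ is Lipschitz, $L/L^*=1+O(\kappa)$ there. For $J\in\mathcal F$, the function
$$
v_J=1+\kappa-\frac{\log\|\Phi_J\|}{|J|L^*}
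$$
is superharmonic. By Lemma~\ref{upper}, it is non-negative and differs from $\phi_J=D_J^+/|J|$ by $O(\kappa)$. Let $p_J$ be the fraction of $Q$ on which $J$ is resonant. We claim that
\begin{equation}\label{goodl}
p_J\le\kappa^{-1}\langle\phi_J\rangle_{Q'}+Ce^{-c/\kappa}\langle\phi_J\rangle_Q .
\end{equation}

This is trivial if $\langle\phi_J\rangle_{Q'}\ge\kappa$. Otherwise, (R) applies to $v_J$, and so $\phi_J$ has mean and BMO norm $O(\kappa)$ on $Q$. Take the maximal dyadic subsquares of $Q$ on which the mean of $\phi_J$ exceeds $1/80$. Their total area is at most $80\int_Q\phi_J$, and $\phi_J\le1/80$ almost everywhere outside them. On each of them the mean is at most $1/20$. By the John--Nirenberg inequality, $\phi_J>1/10$ on at most a fraction $Ce^{-c/\kappa}$ of each. This proves \eqref{goodl}.

Average \eqref{t1} over $Q$, and insert \eqref{goodl} and \eqref{t2}. We get
$$
\langle\Delta\rangle_Q\le2n^{-\sigma}+C\kappa^{-1}(\log n)\langle\Delta\rangle_{Q'}+Ce^{-c/\kappa}(\log n)\langle\Delta\rangle_Q .
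$$
The coefficient in the last term tends to zero, and $2n^{-\sigma}\le4\langle\Delta\rangle_{Q'}$. The assertion follows.
\end{proof}

\section{Algebraic Arcs}

The \textit{complexity} of a semi-algebraic set is the sum of the degrees of the polynomials describing it. We use the following standard facts, in a fixed ambient dimension; see \cite{BPR,YC}.
\begin{itemize}
\item Projections and boundaries increase the complexity at most polynomially.
\item A set of bounded complexity is a union of boundedly many cells of bounded complexity. Each cell is the graph of an analytic semi-algebraic map over an open subset of a coordinate subspace.
\item A set of bounded complexity in a ball of radius $r$ has boundedly many components. Two points of a component are joined within it by a path of length $O(r)$. If the set is one-dimensional, its length is $O(r)$.
\end{itemize}
We also need a consequence of Bloch's theorem. Here $\D=B(0,1)$.

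\medskip
\noindent(B) \textit{If $g$ is holomorphic and zero-free on $\D$, and is either constant or at most $\nu$-to-one, then $|g'(0)/g(0)|\le C_\nu$.}
\medskip

\noindent Otherwise the image of $\log g$ would contain a disk of radius $\pi(\nu+1)$, and $g$ would take some value $\nu+1$ times.

An \textit{algebraic disk of degree $\nu$} is a holomorphic map $y:\D\to\C^d$ with $|y-y(0)|\le1$, each of whose components satisfies a non-trivial polynomial equation $P_i(z,y_i(z))=0$ of degree at most $\nu$. Let $\mathcal S_0=\mathcal S\cup\{0\}$. Let $\mathcal K\subset\Z^d$ consist of the non-zero differences of elements of $\mathcal S_0$ and the standard basis vectors. We call $y$ \textit{$\rho$-transversal} if $|k\cdot y'(0)|\ge\rho$ for all $k\in\mathcal K$. The goal of this section is the following result.

\begin{prop}\label{arcs}
Let $\nu,A\ge1$, and let $n$ be large in terms of $\nu$ and $A$. Let $y$ be an $n^{-A}$-transversal algebraic disk of degree $\nu$ with $y(0)\in\R^d$. Then there is $z\in(-1,1)$ such that $I$ is not resonant at $y(z)$.
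\end{prop}

We first prove a counterpart for the potential itself. It is a quantitative form of a special case of Ax's theorem \cite{Ax}.

\begin{lemma}\label{ax}
For each $\nu$ there is $C_\nu$ such that, for $0<\rho\le1/2$, every $\rho$-transversal algebraic disk $y$ of degree $\nu$ with $y(0)=0$, and all $a_k\in\C$,
$$
\max_{|z|\le1/2}\Big|\sum_{k\in\mathcal S_0}a_ke^{2\pi ik\cdot y(z)}\Big|\ge\rho^{C_\nu}\max_k|a_k| .
$$
\end{lemma}

\begin{proof}
Normalize $\max|a_k|=1$, and let $\mu(\rho)$ be the infimum of the left-hand side. It is attained, by Montel's theorem and because the polynomials $P_i$ can be normalized.

The functions $e^{2\pi ik\cdot y}$, $k\in\mathcal S_0$, are linearly independent over the algebraic functions. To see this, divide a shortest relation by one of its terms and differentiate. It follows that $e^g$ is algebraic for some $g=2\pi i(k-k')\cdot y$ with $k\ne k'$. Since $g$ is algebraic and non-constant, $e^g$ would be algebraic over $\C(g)$, which is false. Hence $\mu(\rho)>0$.

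The graph of $y_i$ is a union of cells in a cylindrical decomposition adapted to $\D$ and to an irreducible factor of $P_i$. So it is semi-algebraic of bounded complexity, and the disks in question form a semi-algebraic family. The exponential is evaluated only on a fixed compact set. Thus the non-decreasing function $\mu$ is definable in the structure $\R_{\mathrm{an}}$. Every positive function of one variable that is definable in this structure is bounded below by a power of $\rho$ as $\rho\to0$ \cite{vdD}. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{arcs}.]
Constants may now depend on $\nu$ and $A$. Suppose that $I$ is resonant at $y(z)$ for all $z\in(-1,1)$. After increasing $\nu$, we may assume that $y(\D)$ lies in an irreducible algebraic curve $\mathcal C\subset\C^d$ of degree at most $\nu$. Let $Y:\mathcal X\to\mathcal C$ be the normalization. Write $y=Y\circ\varphi$ and $\xi_0=\varphi(0)$, and put
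$$
R=(\log n)^4,\qquad r=R^{-2\nu}.
$$

\textit{Step 1: A coordinate on the curve.} We use a device similar to the Weierstrass polydiscs of \cite{BN1}. The unit vectors $v$ with $y(0)+Rv\in\mathcal C$ form a semi-algebraic set of dimension at most one and bounded complexity. This set has an $h$-net with $O(1/h)$ elements. For a unit vector $v$, a random complex linear form $\Lambda$ of norm one satisfies $|\Lambda v|\le2h$ with probability $O(h^2)$. Taking $h$ to be a small constant, we find $\Lambda$ with $|\Lambda y'(0)|\ge h|y'(0)|$ such that
$$
s=\Lambda(Y-y(0))
$$
has modulus at least $4R_1:=hR$ wherever $|Y-y(0)|=R$.

For $t\le4R_1$, let $\mathcal X_t$ be the component of $\{|s|<t\}$ containing $\xi_0$. Then $|Y-y(0)|<R$ on $\mathcal X_t$, and $s:\mathcal X_t\to B(0,t)$ is proper of degree at most $\nu$. Consider the monic polynomial whose roots are the values of $(Y_i-y_i(0))/R$ on the fiber of $\mathcal X_{4R_1}$ over $s$. Its coefficients are bounded and holomorphic in $B(0,4R_1)$. So its roots lie within $C(|s|/R)^{1/\nu}$ of the roots at $s=0$. As $\mathcal X_{4r}$ is connected,
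\begin{equation}\label{diam}
\operatorname{diam}Y(\mathcal X_{4r})\le C/R .
\end{equation}

\textit{Step 2: A ray.} The functions $s$ and $k\cdot Y$, $k\in\mathcal K$, are non-constant. By the Riemann--Hurwitz formula, they have boundedly many critical points. Choose an open sector $\Omega$ of $B(0,4R_1)$, with opening at least $c$, that contains the $s$-value of none of these points. Over $\Omega$, the surface $\mathcal X_{4R_1}$ splits into at most $\nu$ sheets. On each sheet we regard $Y$ as a function of $s$, and then $|Y'|\ge|\Lambda Y'|=1$.

Let $\Omega'$ be the part of the middle half of $\Omega$ where $r\le|s|\le R_1$. The functions $k\cdot Y'$ are zero-free and algebraic of bounded degree. By (B),
\begin{equation}\label{dist}
\Big|\frac{d}{ds}\log(k\cdot Y')\Big|\le\frac C{|s|}\quad\text{on }\bigcup_{s'\in\Omega'}B(s',c|s'|),\qquad k\in\mathcal K .
\end{equation}

Put $w_i=\Im Y_i$, so that $|w_i|\le R$. By \eqref{size}, $|Y'|/L(Y)\le C\sum_i|\nabla w_i|/(1+|w_i|)$. The level sets of $w_i$ lie in semi-algebraic curves of bounded complexity, so they have length $O(t)$ in $\{|s|\le2t\}$. The coarea formula gives
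$$
\int_{\Omega'\cap\{t\le|s|\le2t\}}\frac{|Y'|}{L(Y)}\,\frac{d^2s}{|s|}\le C\log R .
$$
Sum over the sheets and over $O(\log R)$ dyadic values of $t$, and use polar coordinates. We find a radial segment $\Sigma\subset\Omega'$, running from $|s|=r$ to $|s|=R_1$, such that on every sheet
\begin{equation}\label{ray}
\int_\Sigma\frac{|Y'|}{L(Y)}\,|ds|\le C(\log R)^2 .
\end{equation}

\textit{Step 3: A sheet that is both deficient and transversal.} Let $G$ be the Green function of $\mathcal X_{4r}$. The sum of $G(\cdot,\xi)$ over the fibers of $s$ is the Green function of $B(0,4r)$ with pole $s(\xi)$. In particular, the latter is an upper bound for $G(\cdot,\xi)$. Let $s_1$ be the inner endpoint of $\Sigma$. Since the sum of $G(\cdot,\xi_0)$ over its fiber is $\log4$, there is $\xi_1\in\mathcal X_{4r}$ over $s_1$ with
$$
G(\xi_1,\xi_0)=G(\xi_0,\xi_1)\ge1/\nu .
$$
From now on we work on the sheet through $\xi_1$. Let $U$ be the part of it over $B(s_1,cr)$, with $c$ small, and put $\rho=n^{-A-1}$. Note that $\varphi(B(0,2\rho))\subset\mathcal X_{r/2}$. By the classical Harnack inequality,
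\begin{equation}\label{green}
G(\cdot,\xi_0)\ge c\ \text{ on }U,\qquad G(\cdot,\xi_1)\ge c\ \text{ on }\varphi(B(0,\rho)).
\end{equation}

By \eqref{diam} and Lemma~\ref{upper}, the superharmonic function $v=1+C/R-u_n(Y)/L(0)$ is non-negative on $\mathcal X_{4r}$, and it differs from $\Delta(Y)$ by $O(1/R)$. By assumption, $v\circ\varphi\ge1/11$ on $[-\rho,\rho]$. Comparison with the harmonic measure of this segment in $B(0,2\rho)$ gives $v\circ\varphi\ge c$ on $|z|=\rho$. On this circle we also have $|s\circ\varphi|\ge cn^{-A}\rho$, and therefore $G(\varphi(z),\xi_0)\le C\log n$. The minimum principle yields $v\ge c\,G(\cdot,\xi_0)/\log n$ outside $\varphi(\{|z|\le\rho\})$. By \eqref{green},
\begin{equation}\label{start}
\Delta(Y)\ge c/\log n\quad\text{on }U .
\end{equation}

Next, fix $k\in\mathcal K$ and let $\eta=\sup_U|k\cdot(Y-Y(\xi_1))|$. The function $-\log|k\cdot(Y-Y(\xi_1))|$ is superharmonic and non-negative on $\mathcal X_{4r}$, and $G(\cdot,\xi_1)\le C$ on $\partial U$. So this function is at least $c\log(1/\eta)\,G(\cdot,\xi_1)$ outside $U$. By \eqref{green}, $|k\cdot(y(z)-Y(\xi_1))|\le\eta^c$ for $|z|<\rho$. Cauchy's estimate and transversality give $n^{-A}\le\eta^c/\rho$, that is, $\eta\ge n^{-C}$. Thus $|k\cdot Y'|\ge n^{-C}$ somewhere in $U$. Integrating \eqref{dist} costs only a factor $R^C$, so
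\begin{equation}\label{trans}
|k\cdot Y'|\ge n^{-C}\quad\text{on }\bigcup_{s\in\Sigma}B(s,c|s|),\qquad k\in\mathcal K .
\end{equation}

\textit{Step 4: Propagation along the ray.} For $s\in\Sigma$, let $Q(s)$ be the square centered at $s$ with side
$$
\ell(s)=\kappa^2\min\big\{|s|,\ L(Y(s))/|Y'(s)|\big\}.
$$
By \eqref{dist}, $|Y'|$ varies by a factor $1+o(1)$ on $B(s,20\ell(s))$. Hence $|Y-Y(s)|\le\kappa L(Y(s))$ on this disk, and $\ell$ also varies there by a factor $1+o(1)$. Proposition~\ref{harnack} therefore compares the means of $\Delta(Y)$ over $Q(s)$ and $Q(s')$ whenever $|s-s'|\le\ell(s)$.

By \eqref{ray}, every point of $\Sigma$ is reached from $s_1$ in at most
$$
1+2\int_\Sigma\frac{|ds|}{\ell(s)}\le C\kappa^{-2}(\log R)^2\le C(\log\log n)^6
$$
such steps. Starting from \eqref{start}, we obtain
\begin{equation}\label{far}
\langle\Delta(Y)\rangle_{Q(s)}\ge\exp\big(-C(\log\log n)^7\big)\quad\text{for all }s\in\Sigma .
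\end{equation}

\textit{Step 5: The far end of the ray.} By \eqref{ray} and $|Y'|\ge1$, there is $s_2\in\Sigma$ with $|s_2|\ge R_1/2$ and $L(Y(s_2))\ge cR/(\log R)^2$. Cauchy's estimate gives $|Y'|\le C$ on $B(s_2,cR)$. In particular, $\ell(s_2)$ is large.

Cut $Q(s_2)$ into squares whose side $a$ is comparable to a small constant. Let $Q$ be one of them, let $s_*$ be its center, and put $\Theta_*=\Theta(\Im Y(s_*))$. Then $\Theta_*\ge(\log n)^3$. By \eqref{trans}, $z\mapsto Y(s_*+20az)-Y(s_*)$ is an $n^{-C}$-transversal algebraic disk of degree $\nu$. For $j\in I$, the function
$$
F_j(s)=E-f(Y(s)+j\theta)
$$
is an exponential sum as in Lemma~\ref{ax}, and its largest coefficient is comparable to $e^{\Theta_*}$. Thus $\Theta_*+C-\log|F_j|$ is non-negative and superharmonic on $B(s_*,20a)$, and its infimum over $B(s_*,10a)$ is $O(\log n)$. By (R) and the John--Nirenberg inequality, $\log|F_j|\ge0.95\,\Theta_*$ outside a fraction $C\exp(-c\Theta_*/\log n)\le n^{-2}$ of $Q$.

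Outside a fraction $1/n$ of $Q$, this holds for all $j\in I$ at once. At such a point, the moduli of the upper left entries of successive transfer matrices grow by a factor of at least $e^{0.95\Theta_*}-1$ at each step. Since $L\le\Theta_*+C$, no subinterval of $I$ is resonant, and \eqref{t1} gives $\Delta\le2n^{-\sigma}$. As $\Delta\le2$ everywhere, we conclude that $\langle\Delta(Y)\rangle_{Q(s_2)}\le4n^{-\sigma}$. For large $n$, this contradicts \eqref{far}.
\end{proof}

\section{Counting Resonances}

In this section we return to real phases, and $L$ stands for $L(0)=\gamma(E)$. We will show the following.

\begin{prop}\label{count}
For every $\e>0$ there are $\delta\in(0,\e)$ and $N_0$ with the following property. Let $N\ge N_0$, and let $n$ be the power of $2$ in $[N^\delta,2N^\delta)$. Then, for every $\omega$,
$$
\#\{0\le j\le N:\ u_n(\omega+j\theta)\le0.8\,L\}\le N^\e .
$$
\end{prop}

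\begin{proof}[Proof of Theorem~\ref{growth}.]
Let $\e<1/4$. By Proposition~\ref{count}, there are at least $N^{1-\e}/3$ consecutive $j\in[0,N]$ with $u_n(\omega+j\theta)>0.8\,L$. Let $b_0<\dots<b_l$ be a maximal progression of step $m=n/2$ among them. Lemma~\ref{upper} gives $\varrho(b,b+m)\le1.01\,mL$ for all $b$. Hence
$$
\varrho(b_i,b_{i+1})\ge0.59\,mL,\qquad g_m(b_{i+1})\le0.21\,mL\qquad(0\le i<l).
$$

We claim that $(b_0|b_{i+1})_{b_i}\le0.21\,mL+C_0$. This is clear for $i=0$. If it holds for $i-1$, then $(b_0|b_{i-1})_{b_i}\ge0.38\,mL-C_0$ by the identity in \eqref{hyp}. The inequality
$$
g_m(b_i)\ge\min\{(b_{i-1}|b_0)_{b_i},(b_0|b_{i+1})_{b_i}\}-C_0
$$
then gives the claim for $i$.

It follows that $\varrho(b_0,b_{i+1})\ge\varrho(b_0,b_i)+0.1\,mL$. So $\varrho(b_0,b_l)\ge cN^{1-\e}$, and one of $\varrho(0,b_0)$ and $\varrho(0,b_l)$ exceeds $N^{1-2\e}$. For the other sign, apply Proposition~\ref{count} to $\omega-N\theta$ and argue in the same way on $[-N,0]$. Since $\e$ is arbitrary, the theorem follows.
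\end{proof}

The proof of Proposition~\ref{count} uses the Yomdin--Gromov lemma in the form given by Binyamini and Novikov \cite[Theorem~1]{BN}. It says that a semi-algebraic subset of the unit cube, of dimension at most $\mu$ and complexity $b$, is the union of the images of at most $C_rb^C$ maps defined on $(0,1)^\mu$, whose derivatives up to order $r$ are bounded by $C_r$.

\begin{lemma}\label{det}
Given $\mu\ge1$ and $\e>0$, there are $A,\nu,C$ such that the following holds for large $N$. If $Z\subset[-N,N]^\mu$ is semi-algebraic, of dimension less than $\mu$ and complexity $b$, then the integer points within distance $N^{-A}$ of $Z$ lie on at most $Cb^CN^\e$ algebraic hypersurfaces of degree at most $\nu$.
\end{lemma}

\begin{proof}
Let $M=\binom{\nu+\mu}{\mu}$ and $r=\lceil4\mu\nu/\e\rceil$, with $\nu$ so large that $r^{\mu-1}\le M/2$. Put $A=r\e$ and $h=N^{-\e/\mu}$. Cover $N^{-1}Z$ by $Cb^C$ maps $\phi$ as above, and cover their domain $(0,1)^{\mu-1}$ by $O(N^\e)$ cubes of side $h$.

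Fix one map and one cube. Suppose that the integer points $q_1,\dots,q_M$ satisfy $|q_i/N-\phi(t_i)|\le N^{-A}\le h^r$, with $t_i$ in this cube. For each multi-index $\alpha$ with $|\alpha|\le\nu$, Taylor's formula gives $(q_i/N)^\alpha=T_\alpha(t_i)+O(h^r)$. Here $T_\alpha$ is a polynomial of degree less than $r$ in $\mu-1$ variables. The $M\times M$ matrix $(T_\alpha(t_i))$ thus has rank at most $M/2$, and so
$$
|\det(q_i^\alpha)|\le CN^{\nu M}h^{rM/2}\le CN^{-\nu M}<1 .
$$
Being an integer, this determinant vanishes. As this holds for any $M$ integer points associated with the cube, all of them lie on one hypersurface of degree at most $\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}.]
The function $\mathrm{Tr}\,\Phi_I^*\Phi_I$ is a trigonometric polynomial of degree $O(n)$ with coefficients of size at most $e^{Cn}$. On $[0,1]^d$ it is within $1$ of a Taylor polynomial $F$ of degree $O(n)$. The set
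$$
\mathcal B=\{x\in[0,1]^d:F(x)\le e^{1.7nL}\}
$$
contains every $x\in[0,1]^d$ with $u_n(x)\le0.8\,L$, and $I$ is resonant at every point of $\mathcal B$.

Take $\omega\in[0,1)^d$, and define $\Pi:\R\times\R^d\to\R^d$ by $\Pi(j,v)=\omega+j\theta+v$. It suffices to count the set $\mathcal P$ of points $(j,v)\in\Z^{d+1}$ with $0\le j\le N$ and $\Pi(j,v)\in\mathcal B\cap[0,1)^d$. This set lies in a cube $[-C_2N,C_2N]^{d+1}$. Distinct points of $\mathcal P$ have distinct first coordinates, so \eqref{dc} gives
\begin{equation}\label{sep}
|k\cdot(\Pi(q)-\Pi(q'))|\ge cN^{-\tau}\quad\text{for }q\ne q'\text{ in }\mathcal P\text{ and }k\in\mathcal K .
\end{equation}

We prove the following statement by induction on $\mu$. \textit{For every $b$ there is $C_*=C_*(\mu,b,\e)$ such that, for every $\delta\in(0,1)$ and all sufficiently large $N$, each semi-algebraic subset $W$ of the cube, of dimension at most $\mu$ and complexity at most $b$, contains at most $n^{C_*}N^{\mu\e}$ points of $\mathcal P$.} Since $C_*$ does not depend on $\delta$, the proposition follows by taking $W$ to be the whole cube, choosing $\delta$ small, and renaming $\e$.

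The case $\mu=0$ is clear. For $\mu\ge1$, we may assume that $W$ is a single cell. It is then the graph $\psi(U)$ of an analytic semi-algebraic map over an open subset $U$ of a coordinate subspace $\R^\mu$. The points of $\mathcal P\cap W$ correspond to a set $\mathcal Q$ of integer points in $U$. Put $Y=\Pi\circ\psi$.

For $k\in\mathcal K$, the set $\{|\nabla(k\cdot Y)|<N^{-\tau-2}\}$ has boundedly many components. On each of them, $k\cdot Y$ varies by $O(N^{-\tau-1})$. By \eqref{sep}, each contains at most one point of $\mathcal Q$. So all but boundedly many points of $\mathcal Q$ belong to
$$
V=\{q\in U:\ Y(q)\in\mathcal B,\ |\nabla(k\cdot Y)(q)|\ge N^{-\tau-2}\text{ for all }k\in\mathcal K\}.
$$

We claim that, for any fixed $A$ and large $N$, the set $V$ contains no ball of radius $N^{-A}$. Suppose it does. There is a fixed finite set of unit vectors such that, at each point of $V$, one of them, say $v$, satisfies $|\partial_v(k\cdot Y)|\ge cN^{-\tau-2}$ for all $k\in\mathcal K$. Some $v$ works on a fixed fraction of the ball. The part of the ball where it works has bounded complexity. By Fubini's theorem, this part contains a segment of length $cN^{-A}$ in the direction $v$.

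Along this segment, the components of $Y$ are non-constant algebraic functions of bounded degree. Their branches have boundedly many singular and critical points in the complex plane. Hence $Y$ extends holomorphically to a disk of radius $\rho\ge cN^{-A}$ whose real diameter lies in the segment, and on which the derivatives $Y_i'$ have no zeros. On the real diameter, $Y$ takes values in $[0,1]^d$. The mean value theorem and (B) therefore give $|Y'|\le C/\rho$ on the concentric disk of half the radius.

Rescale the concentric disk of radius $c\rho$ to $\D$. We obtain an algebraic disk of bounded degree that maps $(-1,1)$ into $\mathcal B$. It is $n^{-A'}$-transversal with $A'=(A+\tau+3)/\delta$. This contradicts Proposition~\ref{arcs} and proves the claim.

Every point of $V$ is thus within $N^{-A}$ of $\partial V$, which has dimension less than $\mu$ and complexity at most $n^C$. By Lemma~\ref{det}, applied with $C_2N$ in place of $N$, the set $\mathcal Q\cap V$ lies on at most $n^CN^\e$ hypersurfaces of degree at most $\nu(\mu,\e)$. The part of $W$ above such a hypersurface has dimension less than $\mu$, and its complexity is bounded in terms of $b$ and $\e$. The induction hypothesis completes the proof.
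\end{proof}

\section{The Lower Bound}

We show that slower spreading would make all eigenvectors depend continuously on the phase, and that this is incompatible with the simplicity of eigenvalues.

\begin{proof}[Proof of Theorem~\ref{lower}.]
Suppose the upper limit is finite. The moments are even and locally bounded in $t$. So for every $A$, Chebyshev's inequality gives
\begin{equation}\label{slow}
P_\omega(N,t)\le C_A(\log N)^{-2}\quad\text{for all }\omega,\ N\ge2,\ |t|\le e^{AN}.
\end{equation}
Let $\chi$ be the indicator function of $\{|n|\ge N\}$, and let $\mu_\omega$ be the spectral measure of $H_\omega$ and $\delta_0$.

\textit{Step 1: Level repulsion.} There is a constant $A_0$ such that, for large $N$ and $|E|\le\|f\|_\infty+4$, no two real orthonormal vectors $u_1,u_2$ satisfy
\begin{equation}\label{two}
\|(H_\omega-E)u_i\|\le3e^{-A_0N},\qquad\|\chi u_i\|\le1/10 .
\end{equation}
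Indeed, summing the increments of their Wronskian shows that it is $O(e^{-A_0N})$ everywhere. Choose $|n_0|<N$ with $|u_1(n_0)|\ge1/(2\sqrt N)$, and put $a=u_2(n_0)/u_1(n_0)$. Then $u_2-au_1$ vanishes at $n_0$ and is $O(\sqrt Ne^{-A_0N})$ at $n_0+1$. By the difference equation, it is $O(C^Ne^{-A_0N})$ on $(-N,N)$. But its norm is $\sqrt{1+a^2}$, while $\|\chi(u_2-au_1)\|\le(1+|a|)/10$. This is impossible for large $A_0$.

\textit{Step 2: The spectral measures are uniformly atomic.} Take a real $g\in C_c^\infty(-1,1)$ with $\int g^2=1$, and write $g(x)=\int\check g(s)e^{-isx}ds$. Let $T=e^{3A_0N}$ and $\psi_E=g(T(H_\omega-E))\delta_0$. By Plancherel's theorem and \eqref{slow},
$$
T\int\|\chi\psi_E\|^2\,dE=2\pi\int|\check g(s)|^2P_\omega(N,sT)\,ds\le C(\log N)^{-2}.
$$
Call $E$ good if $\|\chi\psi_E\|<\|\psi_E\|/10$, and let $G_N$ be the open $1/T$-neighborhood of the set of good energies. Then
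$$
\mu_\omega(\R\setminus G_N)\le T\int_{E\text{ not good}}\|\psi_E\|^2\,dE\le C(\log N)^{-2}.
$$

The distance between two points of $G_N$ cannot lie in $(4e^{-3A_0N},e^{-A_0N}]$. Otherwise, two nearby good energies would give orthogonal vectors that satisfy \eqref{two} after normalization. As $N$ runs over $N_1,2N_1,4N_1,\dots$, these intervals cover $(0,e^{-A_0N_1}]$, and $\sum(\log N)^{-2}$ converges. Intersecting the sets $G_N$, we obtain the following. For every $\eta>0$ there is $r>0$ such that each $\mu_\omega$ gives mass at least $1-\eta$ to an $r$-separated set. By covariance, every $H_\omega$ has pure point spectrum. Its eigenvalues are simple, by constancy of the Wronskian.

\textit{Step 3: Eigenvalue branches.} Eigenvectors will be real and normalized. Let $H_{\omega_0}\phi_0=E_0\phi_0$. After a shift, we may assume $\phi_0(0)\ne0$. If $\omega_i\to\omega_0$, then $\mu_{\omega_i}\to\mu_{\omega_0}$ weakly. By Step~2, $H_{\omega_i}$ has eigenvalues $E_i\to E_0$ whose eigenvectors satisfy $\liminf\phi_i(0)^2\ge\phi_0(0)^2$. Every weak limit point of $(\phi_i)$ is a multiple of $\phi_0$, and hence equals $\pm\phi_0$. So $\phi_i\to\phi_0$ in norm for a suitable choice of signs.

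Distinct eigenvectors of the same operator are at distance at least $\sqrt2$. Thus, for $\omega$ near $\omega_0$, there is exactly one eigenvector $\phi_\omega$ with $\|\phi_\omega-\phi_0\|<1/2$. By the preceding paragraph, it depends continuously on $\omega$. Its eigenvalue $E(\omega)$ satisfies
$$
(E(\omega')-E(\omega))\langle\phi_{\omega'},\phi_\omega\rangle=\langle\phi_{\omega'},(H_{\omega'}-H_\omega)\phi_\omega\rangle .
$$
So $E(\cdot)$ is of class $C^1$, and $\nabla E(\omega)=\sum_n\phi_\omega(n)^2\nabla f(\omega+n\theta)$.

Suppose that two such branches have $E_1(\omega_1)=E_2(\omega_2)$ and $\nabla E_1(\omega_1)\ne\nabla E_2(\omega_2)$. Then $E_1(\omega_1+h)-E_2(\omega_2+h)$ changes sign along a short segment of vectors $h$. Let $j\to\infty$ with $\omega_1+j\theta\to\omega_2$. For large $j$, there is $\omega=\omega_1+h$ with $E_1(\omega)=E_2(\omega+j\theta)$. The first eigenvector and the shift by $j$ of the second then belong to the same eigenvalue of $H_\omega$. Their scalar product tends to zero, since both branches stay in compact subsets of $\ell^2(\Z)$. This contradicts simplicity.

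Therefore $\nabla E(\omega)=F(E(\omega))$ on all branches, with a single bounded function $F$. It is Borel, because countably many branches over closed balls contain all eigenvectors, and $F$ is continuous on the range of each.

\textit{Step 4: The mean velocity vanishes.} Let $dk=\int\mu_\omega\,d\omega$ be the density of states, and let $m\ge0$. The gradient of $\langle\delta_0,H_\omega^{m+1}\delta_0\rangle$ has mean zero over $\T^d$. Since the trace per unit length is cyclic, this gives
$$
0=\int\nabla f(\omega)\langle\delta_0,H_\omega^m\delta_0\rangle\,d\omega=\sum_n\int\sum_{(E,\phi)}E^m\,\nabla f(\omega)\,\phi(0)^2\phi(n)^2\,d\omega .
$$
Here the inner sum runs over an eigenbasis of $H_\omega$. Substituting $\omega\mapsto\omega-n\theta$ in the $n$-th term turns the right-hand side into $\int E^mF(E)\,dk(E)$. Hence $F=0$ almost everywhere with respect to $dk$.

Take a branch over a ball on which $\phi_\omega(0)^2\ge c$. The image of Lebesgue measure under $E(\cdot)$ is at most $c^{-1}dk$. So $\nabla E=0$ almost everywhere, $E(\cdot)$ is constant, and $dk$ has an atom. But the density of states has no atoms \cite{DS}. This contradiction proves the theorem.
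\end{proof}

\section{Concluding Remarks}

For trigonometric polynomials with Diophantine frequencies and positive Lyapunov exponent, Theorem~\ref{exact} identifies the power of $\log t$ that governs the moments uniformly in the phase. We have not decided whether \eqref{mom} holds with $\e=0$, and our lower bound is proved only along a sequence of times.

We also do not know whether Theorem~\ref{main} extends to all analytic $f$ when $d\ge2$. For these functions we only have Theorem~\ref{allfreq}. The proof of Proposition~\ref{arcs} follows a curve to imaginary parts of size a power of $\log n$, which is impossible in a strip. Moreover, Lemma~\ref{ax} has no analogue in that setting, since a level set of an analytic function on $\T^d$ may contain a round sphere.

Finally, the condition for $\beta^-(p)=0$ in Theorem~\ref{allfreq} is automatic for $d=1$, but not for $d\ge2$. We leave open whether it can be dropped.

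\end{document}
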